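\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Periodic Jacobi Matrices over $\mathbb F_2$\\ and a Local--Global Principle for Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\FF{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\II{\mathbb I}
\newcommand\OO{\mathcal O}
\newcommand\TT{\mathcal T}
\newcommand\pp{\mathbf p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\maketitle

\begin{abstract}
The inverse spectral problem for Jacobi matrices over $\FF_2$ was studied for the open chain by Mesirov and Sweet, by Cattell and Muzio, and by Blackburn. We solve it for the periodic chain, that is, for cyclic 90/150 cellular automata. We decide which polynomials are characteristic polynomials, and we count the matrices with a given one by a class number formula. It follows that the traces of periodic continued fractions with linear partial quotients satisfy a local--global principle in every positive degree. We also determine all finite extensions of $\FF_2(t)$ that contain an infinite continued fraction with linear partial quotients. The proofs use a quaternion algebra over $\FF_2(t^2)$.
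\end{abstract}

\section{Introduction}

Let $A=\FF_2[t]$, $K=\FF_2(t)$ and $K_\infty=\FF_2(\!(t^{-1})\!)$. For a word $a=(a_1,\dots,a_n)\in\FF_2^n$ with $n\ge1$, the {\it periodic Jacobi matrix} with diagonal $a$ is
\[
L(a)=\mathrm{diag}(a_1,\dots,a_n)+\Sigma+\Sigma^{-1},
\]
where $\Sigma$ is the matrix of the cyclic shift. These are the Lax matrices of the periodic Toda lattice over $\FF_2$. They are also the transition matrices of the 90/150 cellular automata with periodic boundary. The main result of this paper is an exact formula for the number of such matrices with a prescribed characteristic polynomial.

\subsection{Isospectral sets}
Put
\[
M_0=\begin{pmatrix}t&1\\1&0\end{pmatrix},\qquad
M_1=\begin{pmatrix}t+1&1\\1&0\end{pmatrix},\qquad
M_a=M_{a_1}\cdots M_{a_n}\in SL_2(A).
\]
In characteristic $2$ the usual transfer matrix identity reads
\begin{equation}
\Delta_a:=\det(t-L(a))=\tr M_a .
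\end{equation}
For a nonconstant $\Delta\in A$, the {\it isospectral set} is $Z_\Delta=\{a\mid\Delta_a=\Delta\}$.

\begin{problem}\label{prob}
For which $\Delta$ is $Z_\Delta$ nonempty, and what is its size?
\end{problem}

By the theory of van Moerbeke and Mumford \cite{vMM}, an isospectral variety of periodic Jacobi matrices is generically a Jacobian with $n$ translates of the theta divisor removed. Over a field with two elements this description does not tell whether any point is left.

\subsection{Earlier work}
Much is known for the open chain, where the two corner entries of $L(a)$ are deleted. Mesirov and Sweet \cite{MS} proved that every irreducible polynomial is a characteristic polynomial, and Cattell and Muzio \cite{CMs} gave an algorithm that finds the matrix. Blackburn \cite{Bl} showed that the number of matrices is $0$ or $2^r$, where $r$ is the number of distinct nonlinear prime factors. See \cite{NG} for recent work on the proportion of polynomials that occur.

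For the periodic chain, Bardell \cite{Ba} conjectured that $\Delta_a$ is never primitive for $n\geq 2$. In fact it is always reducible; see Nandi and Pal Chaudhuri \cite{NC} and Cattell and Muzio \cite{CMa}. The necessity of condition (i) below belongs to this circle of results, and we claim no novelty for it. We know of no earlier criterion for $Z_\Delta\neq\emptyset$, and of no formula for $|Z_\Delta|$.

\subsection{The spectral curve}
For nonconstant $\Delta$, let
\[
E_\Delta=K(y),\qquad y^2+\Delta y+1=0.
\]
This is a separable quadratic extension of $K$ in which $\infty$ splits, so we view it as a subfield of $K_\infty$. Let $h$ be the number of its divisor classes of degree zero. For a prime $P$ of $A$, let $\chi(P)$ be $1$, $-1$ or $0$ according as $P$ is split, inert or ramified in $E_\Delta$. We write $|c|=2^{\deg c}$ for $c\in A$.

Suppose that $\Delta=ef^2$ with $e\mid t(t+1)$ and $f\in A$. Then $\theta=(y+1)/f$ satisfies
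\begin{equation}\label{eq:theta}
\theta^2=ey,\qquad \theta^2+ef\theta+e=0 .
\end{equation}
Write the order $A[\theta]$ as $A+F\OO_E$, where $\OO_E$ is the integral closure of $A$ in $E_\Delta$. Taking traces shows that $F\mid ef$. Let $F_0$ be the part of $F$ prime to $t(t+1)$.

\subsection{Solution of the inverse spectral problem}

\begin{theorem}[Theorem \ref{thm:bij}, Propositions \ref{prop:orbits} and \ref{prop:order}]\label{thm:main}
Let $\Delta\in A$ be nonconstant. The set $Z_\Delta$ is nonempty if and only if
\begin{itemize}
\item[(i)] $\Delta=ef^2$ with $e\mid t(t+1)$ and $f\in A$, and
\item[(ii)] neither $t$ nor $t+1$ splits in $E_\Delta$.
\end{itemize}
Whenever (i) holds, we have
\begin{equation}\label{eq:main}
|Z_\Delta|=\frac{(1-\chi(t))(1-\chi(t+1))}{2}\;h\sum_{c\mid F_0}|c|\prod_{P\mid c}\Bigl(1-\frac{\chi(P)}{|P|}\Bigr).
\end{equation}
\end{theorem}

Condition (ii) does not follow from (i): it fails for $\Delta=t^3(t+1)^2$.

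\begin{corollary}\label{cor:count}
The number of distinct characteristic polynomials of periodic Jacobi matrices of size $n$ is $7\cdot2^{(n-5)/2}$ for odd $n\ge7$. For even $n$ it is $\bigl(\frac{1121}{784}+o(1)\bigr)2^{n/2}$.
\end{corollary}

\subsection{A local--global principle}
Over $\mathbb Z$, Bourgain and Kontorovich \cite{BK} proposed a local--global conjecture for the traces of semigroups of continued fractions with bounded partial quotients. For the semigroup generated by $M_0$ and $M_1$, such a principle holds for every nonconstant polynomial.

\begin{corollary}\label{cor:lg}
A nonconstant $\Delta\in A$ is the trace of some $M_a$ if and only if, for every nonzero $N\in A$, it is congruent modulo $N$ to the trace of some $M_b$, where $b$ may have any length.
\end{corollary}

\subsection{Continued fractions in a fixed field}
Let $\mathcal B\subset K_\infty$ be the set of infinite continued fractions $[t+a_1;t+a_2,\dots]$ with $a_i\in\FF_2$. Baum and Sweet \cite{BS} characterized series with linear partial quotients by a quadratic identity, and used it to study the algebraic ones. McMullen \cite{Mc} studied periodic continued fractions with bounded partial quotients in a fixed real quadratic field, and Malagoli \cite{Ma} took up the polynomial analogue. For linear partial quotients over $\FF_2$ we obtain a complete answer.

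\begin{theorem}\label{thm:fields}
Let $E\subset K_\infty$ be a finite extension of $K$.
\begin{itemize}
\item[(1)] $E$ meets $\mathcal B$ if and only if every place of $E$ above $t$ or $t+1$ has even local degree.
\item[(2)] Suppose that $E$ is quadratic and meets $\mathcal B$. Let $N_E(n)$ be the number of purely periodic elements of $E\cap\mathcal B$ whose period divides $n$. Then $\limsup_n\frac1n\log_2N_E(n)=\frac12$.
\end{itemize}
\end{theorem}

\subsection{Method of construction}
The matrices $tM_0$ and $(t+1)M_1$ generate a maximal order of a quaternion division algebra over the subfield $\FF_2(t^2)$. We show that its normalizer, modulo scalars, acts simply transitively on the paths of length two in a cubic tree. The set $Z_\Delta$ then becomes a disjoint union of torsors under class groups of the centralizer of a single matrix. No theta divisor has to be removed. The count follows Eichler's method of optimal embeddings; see \cite{Vi,Vo}.

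\subsection{Organization}
In Section 2 we introduce the quaternion algebra and state a bijection between $Z_\Delta$ and a set $Y_\Delta$. Section 3 proves it. In Section 4 we count $Y_\Delta$, which completes the proof of Theorem \ref{thm:main}. Section 5 contains the proofs of the other results above, and Section 6 gives examples.

\section{Construction of the Correspondence}

For a subring $R$ of $K_\infty$, let $R^\flat=\{x^2\mid x\in R\}$. Squaring is a ring isomorphism $R\to R^\flat$. We put
\[
s=t^2,\qquad k=K^\flat=\FF_2(s),\qquad A^\flat=\FF_2[s],\qquad k_\infty=K_\infty^\flat .
\]
We use the following standard facts about a quaternion algebra $D$ over $k$ and its $A^\flat$-orders \cite[Chapters I--III]{Vi}, \cite{Vo}.
\begin{itemize}
\item[(Q1)] A finite extension of $k$ splits $D$ if and only if all its local degrees above the ramified places of $D$ are even. A separable quadratic extension embeds in $D$ if and only if it splits $D$. Any two embeddings are conjugate, and the image is its own centralizer.
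\item[(Q2)] An order is maximal if and only if its reduced discriminant is the product of the finite ramified primes. Maximal orders correspond to the families of local maximal orders that agree with a fixed order at almost all primes.
\item[(Q3)] At a ramified prime there is a unique maximal order. At a split prime $P$, maximal orders correspond to homothety classes of lattices in $k_P^2$, and the normalizer of such an order $\OO_P$ is $k_P^*\OO_P^*$.
\item[(Q4)] (Eichler) If $D$ is split at $\infty$, then, since $A^\flat$ is a principal ideal domain, all maximal orders are conjugate.
\end{itemize}

Set $X=tM_0$ and $Y=(t+1)M_1$, and define
\[
\OO=A^\flat+A^\flat X+A^\flat Y+A^\flat XY,\qquad D=k\,\OO\subset \mathrm{Mat}_2(K).
\]

\begin{proposition}\label{prop:D}
$D$ is a quaternion algebra over $k$ with $D\otimes_kK=\mathrm{Mat}_2(K)$. It is ramified exactly at $s$ and $s+1$, and $\OO$ is a maximal order.
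\end{proposition}
\begin{proof}
Let $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Direct calculation gives
\begin{gather*}
X^2=sX+s,\qquad Y^2=(s+1)Y+(s+1),\\
J:=XY+YX=(s+1)X+sY=t(t+1)S.
\end{gather*}
Hence $\OO$ is a ring. The matrices $1,M_0,M_1,M_0M_1$ form an $A$-basis of $\mathrm{Mat}_2(A)$. Indeed, $1$ and $M_0+M_1$ span the diagonal matrices, while the off-diagonal entries of $M_0$ and $M_0M_1$ are $(1,1)$ and $(t,t+1)$. So $D\otimes_kK=\mathrm{Mat}_2(K)$, and $D$ is a quaternion algebra with reduced trace $\tr$ and reduced norm $\det$. The change to the basis $1,X,Y,XY$ has determinant $t^2(t+1)^2$. Thus $\OO$ has reduced discriminant $s(s+1)$, and $D$ is split at all other finite primes.

We have $J^2=s(s+1)$ and $SM_iS=M_i^{-1}$. So conjugation by $J$ induces the nontrivial automorphisms of $k(X)$ and of $k(Y)$, and $D$ is the cyclic algebra attached to either field and to $s(s+1)$. The prime $s$ is inert in $k(Y)$, and $s+1$ is inert in $k(X)$. Since $s(s+1)$ is a uniformizer at both, $D$ is ramified at both. It is split at $\infty$, because $x^2+sx+s$ has its roots in $k_\infty$. Maximality follows from (Q2).
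\end{proof}

Let $G=D^*/k^*$. The map $g\mapsto g/\sqrt{\det g}$ is an injective homomorphism $G\to SL_2(K)$, and we identify $G$ with its image. In this way $X$ and $Y$ become $M_0$ and $M_1$. Let $\Gamma\subset G$ be the normalizer of $\OO$. Let $\TT$ be the Bruhat--Tits tree of $D\otimes k_\infty\simeq\mathrm{Mat}_2(k_\infty)$ \cite{Se}. It is a cubic tree on which $G$ acts.

Suppose that $\Delta$ satisfies (i), and put $\eta=\theta^2$. Squaring (\ref{eq:theta}) gives
\begin{equation}\label{eq:eta}
E_\Delta^\flat=k(\eta),\qquad \eta^2+e\Delta\eta+e^2=0 .
\end{equation}
By (Q1), condition (ii) says exactly that $E_\Delta^\flat$ embeds in $D$. When it holds, we fix an embedding and put $\gamma_0=\eta/e\in G$, so that $\tr\gamma_0=\Delta$. The roots of (\ref{eq:eta}) lie in $k_\infty$ and have different valuations. Hence $\gamma_0$ is hyperbolic on $\TT$. We orient its axis in the direction of translation.

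\begin{definition}
Let $\widetilde Y_\Delta$ be the set of pairs $(\OO',x)$, where $\OO'$ is a maximal order of $D$ containing $\eta$ and $x$ is a vertex on the axis of $\gamma_0$. Let $Y_\Delta$ be its quotient by the centralizer $(E_\Delta^\flat)^*$.
\end{definition}

\begin{theorem}\label{thm:bij}
If $Z_\Delta$ is nonempty, then (i) and (ii) hold. If (i) and (ii) hold, there is a bijection $\alpha:Z_\Delta\to Y_\Delta$. Under $\alpha$, the cyclic shift of words moves $x$ one step along the axis.
\end{theorem}

\section{Proof of Theorem \ref{thm:bij}}

\subsection{The group $\Gamma$}

\begin{lemma}\label{lem:Gamma}
An element $\gamma\in G$ lies in $\Gamma$ if and only if $e\gamma\in\OO$ for some $e\mid t(t+1)$. In that case $\gamma\in SL_2(A)$, and $\tr\gamma=ef^2$ for some $f\in A$.
\end{lemma}
\begin{proof}
If $e\gamma\in\OO$, then $e\gamma$ is a unit of $\OO_P$ for every $P\nmid s(s+1)$. At the two other primes the maximal order is unique. So $\gamma$ normalizes $\OO$. In particular $M_0,M_1\in\Gamma$.

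Conversely, let $g\in D^*$ normalize $\OO$. Choose $i,j\in\{0,1\}$ so that the norm of $u=g(X^iY^j)^{-1}$ has even valuation at $s$ and at $s+1$. By (Q3), we have $u\in k_P^*\OO_P^*$ for all finite $P$. Since $A^\flat$ is principal, we may rescale $g$ so that $u\in\OO^*\subset SL_2(A)$. The image of $g$ is then $\gamma=uM_0^iM_1^j\in SL_2(A)$, and $e\gamma\in\OO$ for $e=t^i(t+1)^j$. Finally, $e\tr\gamma$ is a square in $A$ and $e$ is squarefree. Hence $\tr\gamma=ef^2$.
\end{proof}

Put $U(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, so that $M_i=U(1)^iU(t)S$. The group $\Gamma$ contains $M_0M_1^{-1}=U(1)$ and $M_0^{-1}M_1=SU(1)S$. It therefore contains $H=SL_2(\FF_2)$, and also $U(t)$.

\subsection{The action on the tree}\label{ssec:tree}
By the Skolem--Noether theorem, there is a $k_\infty$-subspace $V\subset K_\infty^2$ with $V\otimes K_\infty=K_\infty^2$ and $D\otimes k_\infty=\mathrm{End}(V)$. Extension of lattices embeds $\TT$ equivariantly in the tree $\widehat\TT$ of $K_\infty^2$. The embedding doubles distances, because $K_\infty/k_\infty$ is totally ramified of degree two. Let $o\in\widehat\TT$ be the class of the standard lattice $\FF_2[[t^{-1}]]^2$. By a {\it $2$-path} we mean an oriented path of length two in $\TT$ without backtracking.

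\begin{proposition}\label{prop:tree}
The vertex $o$ lies in $\TT$, and $\Gamma$ acts simply transitively on $2$-paths. Moreover, there is a $2$-path $\pp=(o_-,o,o_+)$ such that $M_0\pp$ and $M_1\pp$ are the two $2$-paths beginning with $(o,o_+)$.
\end{proposition}
\begin{proof}
An element of order three in $H$ fixes no point of $\PP^1(\FF_2)$, so $o$ is its only fixed vertex in $\widehat\TT$. Having odd order, it also fixes a vertex of $\TT$. Hence $o\in\TT$.

Since $\Gamma\subset SL_2(A)$, the stabilizer of $o$ in $\Gamma$ is $H$. The three neighbours of $o$ in $\TT$ lie in the three directions at $o$ in $\widehat\TT$. So $H\simeq S_3$ acts simply transitively on the $2$-paths centred at $o$. The vertex $o_+=U(t)o$ is at distance two from $o$ in $\widehat\TT$, so it is a neighbour of $o$ in $\TT$. The orbit $\Gamma o$ thus contains all neighbours of $o$, and hence all vertices. This proves the first assertion.

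The element $U(1)$ commutes with $U(t)$. So it fixes $o_+$ and exchanges the other two neighbours of $o$. The stabilizer of $o_+$ in $H$ is therefore $\{1,U(1)\}$, and $o_-=So_+$ differs from $o_+$. The involution $U(t)$ exchanges $o$ and $o_+$. Consequently
\[
M_i\pp=\bigl(o,\;o_+,\;U(t)U(1)^io_-\bigr),
\]
and the last vertex is different for $i=0$ and $i=1$.
\end{proof}

\begin{corollary}\label{cor:words}
The map $a\mapsto M_a$ is a bijection from the nonempty words to the hyperbolic elements of $\Gamma$ whose oriented axis contains $\pp$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:tree}, words of length $n$ correspond bijectively to the paths $(x_{-1},x_0,\dots,x_{n+1})$ without backtracking that begin with $\pp$. The correspondence is
\begin{equation}\label{eq:path}
(x_{i-1},x_i,x_{i+1})=M_{a_1}\cdots M_{a_i}\,\pp\qquad(0\le i\le n).
\end{equation}
The element $M_a$ moves $\pp$ forward by $n$ steps along this path. So it is hyperbolic, and the path lies on its axis. The path, and hence $a$, is determined by $M_a\pp$. Conversely, let $\gamma\in\Gamma$ be hyperbolic with $\pp$ on its oriented axis. Following the axis from $\pp$ to $\gamma\pp$ gives a word with $M_a\pp=\gamma\pp$. Then $M_a=\gamma$ by simple transitivity.
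\end{proof}

Combining Proposition \ref{prop:tree} with (Q4), we obtain the following.

\begin{corollary}\label{cor:G}
The group $G$ acts simply transitively on the pairs consisting of a maximal order and a $2$-path.
\end{corollary}

\subsection{The map $\alpha$}
Let $a\in Z_\Delta$. By Lemma \ref{lem:Gamma}, condition (i) holds and $eM_a\in\OO$. The element $eM_a$ satisfies the equation in (\ref{eq:eta}). So $E_\Delta^\flat$ embeds in $D$, which is (ii).

By (Q1), we have $M_a=g^{-1}\gamma_0g$ for some $g\in G$, unique up to left multiplication by $(E_\Delta^\flat)^*/k^*$. Define
\[
\alpha(a)=[\,g\OO g^{-1},\;go\,].
\]
The order $g\OO g^{-1}$ contains $\eta$. By Corollary \ref{cor:words}, $g\pp$ lies on the oriented axis of $\gamma_0$. Hence $\alpha(a)$ is a well-defined element of $Y_\Delta$.

\subsection{The inverse map}
Assume (i) and (ii), and let $(\OO',x)\in\widetilde Y_\Delta$. Let $\pp_x$ be the $2$-path centred at $x$ on the oriented axis of $\gamma_0$. By Corollary \ref{cor:G}, there is a unique $g\in G$ with $g\OO g^{-1}=\OO'$ and $g\pp=\pp_x$. Put $\gamma=g^{-1}\gamma_0g$. This element depends only on the class of $(\OO',x)$ in $Y_\Delta$.

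We have $e\gamma\in\OO$, so $\gamma\in\Gamma$ by Lemma \ref{lem:Gamma}. The oriented axis of $\gamma$ contains $\pp$. By Corollary \ref{cor:words}, $\gamma=M_a$ for a unique word $a$, and $\Delta_a=\tr\gamma_0=\Delta$. The two constructions use the same element $g$, so they are inverse to each other.

Shifting $a$ to $(a_2,\dots,a_n,a_1)$ replaces $g$ by $gM_{a_1}$. This preserves $g\OO g^{-1}$ and replaces $go$ by $go_+$. Theorem \ref{thm:bij} is proved.\qed

\section{Class Numbers as Multiplicities}

In this section we assume (i) and (ii) and count $Y_\Delta$. Put $E=E_\Delta$. We use the squaring isomorphism to identify $(k,A^\flat,E^\flat,\eta)$ with $(K,A,E,\theta)$. The ramified primes of $D$ are then called $t$ and $t+1$.

\subsection{Orbits of the idele group}
Let $\II_K\subset\II_E$ be the idele groups, and write $E_v=E\otimes K_v$. For $c\mid F_0$, let $R_c=A+c\,\OO_E$, and define
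\[
W_c=\OO_{E,\infty}^*\times E_t^*\times E_{t+1}^*\times\prod_{P\nmid t(t+1)}R_{c,P}^*,
\qquad C_c=\II_E/E^*\II_KW_c .
\]
Here $\OO_{E,\infty}^*$ is the maximal compact subgroup of $E_\infty^*$.

\begin{proposition}\label{prop:orbits}
$Y_\Delta$ is the disjoint union, over $c\mid F_0$, of one torsor under $C_c$.
\end{proposition}
\begin{proof}
By (Q2), the group $\II_E$ acts on $\widetilde Y_\Delta$ place by place. At $\infty$, the split torus $E_\infty^*$ is transitive on the vertices of the axis, with stabilizer $K_\infty^*\OO_{E,\infty}^*$. At $t$ and $t+1$ there is a single maximal order, and it contains the integral element $\theta$.

At any other prime $P$, the two-dimensional module of $D_P$ is free of rank one over $E_P$. By (Q3), maximal orders containing $\theta$ correspond to homothety classes of $\theta$-stable lattices in $E_P$. These are the lattices whose multiplier ring is $R_{P^j,P}$ for some $0\le j\le v_P(F)$. A lattice in the quadratic algebra $E_P$ is principal over its multiplier ring. So each $j$ gives one $E_P^*$-orbit, with stabilizer $K_P^*R_{P^j,P}^*$.

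Thus the $\II_E$-orbits on $\widetilde Y_\Delta$ are indexed by $c\mid F_0$, with stabilizers $\II_KW_c$. It remains to divide by $E^*$.
\end{proof}

\subsection{Orders of the class groups}
Let $\rho$ be the number of primes among $t$ and $t+1$ that ramify in $E$.

\begin{proposition}\label{prop:order}
We have $|C_c|=2^{1-\rho}\,h\,|c|\prod_{P\mid c}(1-\chi(P)/|P|)$.
\end{proposition}
\begin{proof}
Let $\pi:\mathcal X\to\PP^1$ be the smooth projective model of $E/K$. Since $\mathcal X$ has rational points above $\infty$, the group $\Pi=\Pic\mathcal X/\pi^*\Pic\PP^1$ has order $2h$. The group $C_1$ is the quotient of $\Pi$ by the places above $t$ and $t+1$.

An inert place is trivial in $\Pi$. A ramified place above $t$ or $t+1$ has degree one and twice it is a fibre of $\pi$, so it has order exactly two. If there are two such places, then the Hurwitz formula gives genus at least one, because the ramification is wild. The two places are then not linearly equivalent, and so they are distinct in $\Pi$. In all cases the ramified places above $t$ and $t+1$ are independent elements of order two. Hence $|C_1|=2^{1-\rho}h$.

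The kernel of $C_c\to C_1$ is $W_1/W_c(W_1\cap E^*\II_K)$. Suppose that $xb\in W_1$ with $x\in E^*$ and $b\in\II_K$. The divisor of $x$ is a pullback from $\PP^1$ plus a combination of the ramified places just considered. By their independence, it is itself a pullback, necessarily of a divisor of degree zero. That divisor is principal, so $x\in K^*$. Therefore $W_1\cap E^*\II_K=W_1\cap\II_K\subset W_c$, and the kernel is
\[
W_1/W_c\simeq(\OO_E/c)^*/(A/c)^* .
\]
This group has order $|c|\prod_{P\mid c}(1-\chi(P)/|P|)$.
\end{proof}

Under (ii) we have $2^{1-\rho}=\frac12(1-\chi(t))(1-\chi(t+1))$. So Theorem \ref{thm:bij} and the two propositions give (\ref{eq:main}), and show that $Z_\Delta$ is nonempty. If (i) holds and (ii) fails, both sides of (\ref{eq:main}) vanish. This proves Theorem \ref{thm:main}.\qed

\section{Proofs of the Consequences}

Let $\wp(z)=z^2+z$. The element $z=(y+1)/\Delta$ satisfies $\wp(z)=1/\Delta$. So a prime $P$ splits in $E_\Delta$ if and only if $1/\Delta\in\wp(K_P)$. The subgroup $\wp(K_t)$ contains $t\FF_2[[t]]$, and $t^{-2i}\equiv t^{-i}$ modulo it. It follows that
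\begin{equation}\label{eq:AS}
\sum_ic_it^{-i}\in\wp(K_t)\iff c_0=0\ \text{ and }\ \sum_{r\ge0}c_{2^ri}=0\ \text{ for all odd }i>0 .
\end{equation}
In particular, $t$ does not split if $v_t(\Delta)$ is zero or odd. The same statements hold at $t+1$.

\subsection{Proof of Corollary \ref{cor:count}}
Let $n\ge7$ be odd, so that $e$ is $t$ or $t+1$. By symmetry we may take $e=t+1$. Then only $t$ can split, and only if $v=v_t(f)\ge1$. With $g=(t+1)f$ we have
\[
\frac1\Delta=\frac{1+t}{g^2}\equiv\frac1g+\frac t{g^2}\pmod{\wp(K_t)} .
\]
If $v\ge2$, the right side has a pole of odd order $2v-1$, and $t$ does not split. If $g=tu$ with $u$ a unit, the right side is $(u+1)/(tu^2)$. This lies in $\wp(K_t)$ exactly when $u\equiv1\pmod{t^2}$. So (ii) fails exactly when $f\equiv t+t^2\pmod{t^3}$. Since $\deg f\ge3$, the count is $2\cdot\frac78\cdot2^{(n-1)/2}$.

Let $n$ be even. All $2^{n/2-1}$ polynomials with $e=t(t+1)$ satisfy (ii). For $e=1$, the prime $t$ splits if and only if $1/f\in\wp(K_t)$. This requires $v_t(f)=2j$ with $j\ge1$, which has density $2^{-2j-1}$. Then (\ref{eq:AS}) imposes $j+1$ independent conditions, one for each of $c_0,c_1,c_3,\dots,c_{2j-1}$. So $t$ splits with density $\sum_{j\ge1}2^{-3j-2}=1/28$. For bounded $j$ these are congruence conditions, and large $j$ contribute arbitrarily little. Hence the conditions at $t$ and $t+1$ are asymptotically independent. The constant is $\frac12+(\frac{27}{28})^2=\frac{1121}{784}$.\qed

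\subsection{Proof of Corollary \ref{cor:lg}}
One direction is clear. For the other, let $N_j$ be the product of all nonzero polynomials of degree at most $j$. Choose words $b_j$ with $\Delta_{b_j}\equiv\Delta\pmod{N_j^2}$. By (i), there is one $e\mid t(t+1)$ such that $e\Delta_{b_j}$ is a square for infinitely many $j$. For these $j$, the derivative of $e\Delta$ is divisible by $N_j$. So it vanishes, $e\Delta$ is a square, and $\Delta$ satisfies (i).

The sequence $1/\Delta_{b_j}$ converges to $1/\Delta$ in $K_t$ and in $K_{t+1}$. By (ii), it avoids the open subgroups $\wp(K_t)$ and $\wp(K_{t+1})$. Its limit avoids them too. So $\Delta$ satisfies (ii), and Theorem \ref{thm:main} applies.\qed

\subsection{Proof of Theorem \ref{thm:fields}}
(1) In the notation of \S\ref{ssec:tree}, the ends of $\TT$ form the subset $\PP(V)$ of $\PP^1(K_\infty)$. By (\ref{eq:path}), the rays beginning with $\pp$ correspond to infinite words. The end of such a ray is the limiting direction of the first column of $M_{a_1}\cdots M_{a_i}$, which is the point $[t+a_1;t+a_2,\dots]$. Since $\Gamma$ is transitive on $2$-paths, we have $\PP(V)=\Gamma\mathcal B$. The group $\Gamma$ preserves $\PP^1(E)$. So $E$ meets $\mathcal B$ if and only if $\PP^1(E)$ meets $\PP(V)$.

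Let $\mathcal C$ be the Severi--Brauer conic of $D$. The equality $D\otimes K=\mathrm{Mat}_2(K)$ identifies $\mathcal C_K$ with $\PP^1_K$, and $\mathcal C(k_\infty)$ with $\PP(V)$. We have $K_\infty=k_\infty\oplus tk_\infty$ and $E=E^\flat\oplus tE^\flat$, since $[E:E^\flat]=2$. Hence $E\cap k_\infty=E^\flat$, and
\[
\PP^1(E)\cap\PP(V)=\mathcal C(E)\cap\mathcal C(k_\infty)=\mathcal C(E^\flat).
\]
This set is nonempty if and only if $E^\flat$ splits $D$. Now apply (Q1) and the squaring isomorphism.

(2) The periodic continued fraction with period $a$ is a fixed point of $M_a$, so it generates $E_{\Delta_a}$. Let $\varepsilon$ be a fundamental unit of $\OO_E$. It has norm one. Put $T_j=\varepsilon^j+\varepsilon^{-j}$ and $d=\deg T_1$, so that $\deg T_j=jd$. We have $E_\Delta=E$ if and only if $\Delta=T_j$ for some $j\ge1$. Hence $N_E(jd)=|Z_{T_j}|$, and $N_E(n)=0$ unless $d\mid n$.

By multiplicativity, the sum in (\ref{eq:main}) lies between $|F_0|$ and $3^\omega|F_0|$, where $\omega$ is the number of distinct prime factors of $F_0$. If $\deg\Delta=n$, then $|F_0|\le|ef|\le2^{n/2+1}$ and $\omega=o(n)$. This gives the upper bound.

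For the lower bound, take $\Delta=T_{2j}=T_j^2$ with $j$ odd. Condition (i) holds with $e=1$ and $\theta=\varepsilon^{\pm j}$, and (ii) holds by part (1). The conductor of $A[\varepsilon^j]$ is $T_j/T_1$ times that of $A[\varepsilon]$. Let $w$ be a place of $E$ above $t$ or $t+1$, and let $m$ be the order of $\varepsilon$ in its residue field. For odd $j$, the valuation $w(\varepsilon^j+1)$ equals $w(\varepsilon^m+1)$ if $m\mid j$, and is zero otherwise. Since $T_j=\varepsilon^{-j}(\varepsilon^j+1)^2$, the valuations of $T_j$ at $t$ and $t+1$ are bounded. Therefore
\[
N_E(2jd)\ge\tfrac12|F_0|\ge c_E\,2^{jd}
\]
for all odd $j$, with a constant $c_E>0$.\qed

\section{Examples and Discussion}

\begin{example}
Let $n=5$. The table lists the four polynomials satisfying (i) with $e=t$. Words are given up to rotation.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\Delta&\chi(t)&\chi(t+1)&h&F_0&|Z_\Delta|&\text{words}\\\hline
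t^5&0&-1&5&1&5&00101\\\hline
t(t+1)^4&0&0&10&1&5&00011\\\hline
t(t^2+t+1)^2&0&-1&1&t^2+t+1&6&00000,\ 01111\\\hline
t^3(t+1)^2&0&1&&&0&\\\hline
\end{array}
\]
In the third row the prime $t^2+t+1$ is inert, so the sum in (\ref{eq:main}) is $1+5$. Replacing $t$ by $t+1$ and complementing the words gives the four cases with $e=t+1$. This accounts for all $32$ matrices.
\end{example}

Our method depends on the fact that $M_0$ and $M_1$ lie in an arithmetic group defined over $\FF_2(t^2)$. It does not treat the semigroups that allow all partial quotients up to a larger degree. In particular, it does not decide whether one absolute bound on the degrees suffices for every real quadratic extension of $\FF_2(t)$. Theorem \ref{thm:fields} shows that such a bound must be at least two.

\end{document}
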